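\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{dd^c}
\newcommand{\capK}{\mathrm{cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Quantitative stability for complex Monge-Amp\`ere equations via two envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability estimate of Do and Vu for complex Monge-Amp\`ere equations in which the measure, the cohomology class and the singularity type all vary. The main step is to show that the contact sets of two plurisubharmonic envelopes meet. The proof uses no energy estimate and solves no auxiliary Monge-Amp\`ere equation. Up to a logarithm, it yields the optimal H\"older exponent $1/n$ for every non-pluripolar measure.
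\end{abstract}

\noindent\textbf{\textit{Keywords:}} Monge-Amp\`ere equation, stability, envelopes, non-pluripolar products.

\noindent\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32W20, 32Q15.

\tableofcontents

\section{Introduction}

Throughout, $X$ is a connected compact complex manifold of dimension $n$ with a K\"ahler form $\omega$. Given a closed smooth real $(1,1)$-form $\theta$ and $u\in\PSH(X,\theta)$, write $\theta_u:=\theta+\ddc u$. All products of currents are non-pluripolar products. We are interested in how a solution of
\begin{equation}\label{eq-MA}
\theta_u^n=\mu,\qquad \sup_X u=0,
\end{equation}
depends on the measure $\mu$, the form $\theta$ and the singularity type of $u$.

When $\mu$ has positive mass, these data determine $u$; see \cite{Dinew-unique,BEGZ,DDL25}. If the class and the singularity type are fixed, quantitative estimates are known for bounded potentials \cite{Blocki} and for measures with $L^p$ density \cite{Kolodziej,DZ,GZ12,LPT}. Stability under a change of singularity type was first proved, without a rate, in \cite{DDL21}. Pang, Sun, Wang and Zhou \cite{PSWZ} recently obtained it, again without a rate, under a weaker hypothesis on the singularities.

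Do and Vu \cite[Theorem 1.2]{DV22} proved an estimate in which all three data vary and $\mu$ is any non-pluripolar measure of positive mass. Their proof rests on gradient inequalities for general weights (see also \cite{DV25}), obtained by integration by parts and an induction on mixed products. It also uses a relative $L^\infty$ estimate and several auxiliary equations with prescribed singularities. The purpose of this paper is to prove their theorem without these tools.

\subsection{Statement of main results}

Fix a $\mathcal C^0$-norm on $(1,1)$-forms. The letter $C$ stands for positive constants that depend only on $(X,\omega)$ and this norm. Put $V:=\int_X\omega^n$ and
$$d_\capK(u,v):=\sup_\xi\int_X|u-v|^{1/2}\,\omega_\xi^n,\qquad \|u-v\|_\capK:=\sup_\xi\int_X|u-v|\,\omega_\xi^n,$$
where $\xi$ runs over the $\omega$-psh functions with $0\le\xi\le1$. By the Cauchy-Schwarz inequality,
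\begin{equation}\label{eq-CS}
d_\capK(u,v)^2\le V\|u-v\|_\capK.
\end{equation}
The singularity types of two $\theta$-psh functions are compared through
$$d_\theta(u,v):=2\int_X\theta_{\max\{u,v\}}^n-\int_X\theta_u^n-\int_X\theta_v^n.$$

The next two theorems share the following setting. Let $A\ge1$, and let $\theta,\eta\le A\omega$ be closed smooth real $(1,1)$-forms. Let $u\in\PSH(X,\theta)$ and $v\in\PSH(X,\eta)$ satisfy $\sup_Xu=\sup_Xv=0$ and $\delta:=\int_X\theta_u^n>0$. Put
$$\Delta:=\|\theta_u^n-\eta_v^n\|+A^n\|\theta-\eta\|_{\mathcal C^0}+d_{(A+1)\omega}(u,v),$$
where the first norm is the total variation.

\begin{theorem}\label{th-main}
Let $B\ge A$. Let $\tilde\chi:\R_{\le0}\to\R_{\le0}$ be convex and increasing, with $\tilde\chi(0)=0$, $\tilde\chi(-1)=-1$ and $\tilde\chi(-\infty)=-\infty$. Assume that
\begin{equation}\label{eq-weight}
\int_X-\tilde\chi(\psi)\,\theta_u^n\le B\delta\quad\text{for all }\psi\in\PSH(X,(A+1)\omega)\text{ with }\sup_X\psi=0.
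\end{equation}
Put $h(s):=(-\tilde\chi(-s))^{1/2}$ for $s\ge0$, and let $h^{\circ n}$ be its $n$-th iterate. Then, for every $0<\gamma\le1$,
$$d_\capK(u,v)^2\le CAB\,\big(h^{\circ n}(\delta/\Delta)\big)^{-\gamma}.$$
\end{theorem}

This contains \cite[Theorem 1.2]{DV22}, which has the same hypotheses but requires $\gamma<1$, lets $C$ depend on $\gamma$, and has $(AB)^2$ in place of $AB$. Theorems 1.3 and 1.4 of \cite{DV22}, which compare measures in a weak distance under further assumptions, are separate statements and are not treated here.

We deduce Theorem \ref{th-main} from an estimate in which no weight appears.

\begin{theorem}\label{th-holder}
Let $K\ge0$ and $T\ge2$ be such that
$$\theta_u^n(\{u+v<-K\})<\delta/2,\qquad \Delta\le\delta\,T^{-n}.$$
Then
$$\|u-v\|_\capK\le C\,\frac{K+A\log T}{T}.$$
\end{theorem}

Under \eqref{eq-weight}, Chebyshev's inequality provides one $K$ that works for all $v$. So for fixed $u$ and $A$ the rate is $O\big(\Delta^{1/n}\log(1/\Delta)\big)$, however slowly the weight grows. The exponent $1/n$ is optimal; see Remark \ref{re-sharp}.

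\subsection{Key components of the proof}

Both results come from the following statement about a single form. It says that two potentials are close if their Monge-Amp\`ere measures have a large common part.

\begin{theorem}\label{th-key}
Let $A\ge1$, and let $\theta\le A\omega$ be a closed smooth real $(1,1)$-form in a big class. Let $u,v\in\PSH(X,\theta)$ satisfy $\sup_Xu=\sup_Xv=0$ and $\varrho:=\int_X\theta_{\max\{u,v\}}^n>0$. Let $b\ge2$ and $K\ge0$. Assume that there is a positive measure $\nu$ with $\nu\le\theta_u^n$, $\nu\le\theta_v^n$ and
\begin{equation}\label{eq-hyp}
\varrho-\nu(X)<(4nb)^{-n}\varrho,\qquad \nu(\{u+v<-K\})<\varrho/2.
\end{equation}
Then $\|u-v\|_\capK\le C(K+A\log b)/b$.
\end{theorem}

The idea is as follows. Suppose that $u-v$ is bounded, and consider the envelopes
$$w=P_\theta\big(bu-(b-1)v\big),\qquad w'=P_\theta\big(bv-(b-1)u\big).$$
They satisfy $b|u-v|\le\max\{-w,-w'\}$, so it is enough to bound $\sup_Xw$ and $\sup_Xw'$ from below. Each of the two contact sets has $\nu$-measure at least $3\varrho/4$, so they meet. At a common point we have $w+w'=u+v$, and the lower bound follows from this identity.

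Envelopes of this form appear in \cite[Section 4]{DDL21}, and they are used in \cite[Proposition 2.8]{GL} to prove a domination principle. The closest earlier argument is that of Dang, Zhang and Zhou \cite[proof of Theorem 3.2]{DZZ}, who credit a talk of C.~H.~Lu. They treat potentials with minimal singularities whose measures have densities in an Orlicz space. They bound the Monge-Amp\`ere density of one such envelope by the mixed inequality, and conclude with Ko{\l}odziej's $L^\infty$ estimate. The pointwise inequality in the proof of Lemma \ref{le-contact} is a version of theirs. For general measures there is no $L^\infty$ estimate. What is added here is the intersection of the two contact sets, together with the common minorant $\nu$, which absorbs the changes of class and of singularity type.

The devices of truncating the potentials and enlarging $\theta$ are also used in \cite{DV22}, and Lemmas \ref{le-sup} and \ref{le-mass} below are close to Lemmas 3.8 and 4.1 there. No result of \cite{DV22,DV25,DZZ} is used in the proofs.

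\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec-prelim} lists the facts that we quote and proves a lemma on suprema. Section \ref{sec-fixed} proves Theorem \ref{th-key} when $u-v$ is bounded. Section \ref{sec-varied} removes this restriction and deduces Theorems \ref{th-holder} and \ref{th-main}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Non-pluripolar products and envelopes}

The non-pluripolar product of closed positive $(1,1)$-currents is symmetric and multilinear, is local in the plurifine topology, and puts no mass on pluripolar sets \cite[Section 1]{BEGZ}. In particular it increases when a closed semipositive form is added to a factor, and $\theta^n_{\max\{u,v\}}=\theta_u^n$ on $\{u>v\}$. We need four more facts, in which all classes are big.

\begin{enumerate}
\item[(a)] \emph{Monotonicity} (\cite{WN}, \cite[Theorem 1.1]{DDL18}). If $\varphi_j,\psi_j\in\PSH(X,\theta_j)$ and $\varphi_j\le\psi_j+O(1)$ for $1\le j\le n$, then
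$$\int_X\bigwedge_{j=1}^n(\theta_j+\ddc\varphi_j)\le\int_X\bigwedge_{j=1}^n(\theta_j+\ddc\psi_j).$$

\item[(b)] \emph{Maximum principle} (\cite[Chapter 2]{DDL25}). If $\varphi\le\psi$ are $\theta$-psh, then $\theta_\varphi^n\le\theta_\psi^n$ on $\{\varphi=\psi\}$.

\item[(c)] \emph{Envelopes} (\cite[Theorem 2.2]{DDL25}; Theorem 2.7 in the arXiv version). Let $f$ be quasi-continuous, and put $P_\theta(f):=\big(\sup\{\psi\in\PSH(X,\theta):\psi\le f\}\big)^*$. If $P_\theta(f)\in\PSH(X,\theta)$, then $\theta^n_{P_\theta(f)}$ has no mass on $\{P_\theta(f)<f\}$.

\item[(d)] \emph{Mixed inequality} (\cite{Dinew-mixed}, \cite[Proposition 1.11]{BEGZ}). Let $\lambda$ be a finite positive non-pluripolar measure and let $p,q\ge0$ be measurable. If $\varphi,\psi$ are $\theta$-psh with $\theta_\varphi^n\ge p^n\lambda$ and $\theta_\psi^n\ge q^n\lambda$, then $\theta_\varphi^j\wedge\theta_\psi^{n-j}\ge p^jq^{n-j}\lambda$ for $0\le j\le n$.
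\end{enumerate}

\subsection{Auxiliary facts on quasi-psh functions}

Let $A\ge1$ and $\varphi\in\PSH(X,A\omega)$ with $\sup_X\varphi=0$. The Chern-Levine-Nirenberg inequality and the uniform Skoda theorem \cite[Chapters 8 and 9]{GZbook}, applied to $\varphi/A$, give
\begin{equation}\label{eq-CLN}
\|\varphi\|_\capK\le CA,\qquad \int_Xe^{-\alpha\varphi/A}\,\omega^n\le C,
\end{equation}
where $\alpha>0$ depends only on $(X,\omega)$.

\begin{lemma}\label{le-sup}
Let $\varphi,\psi\in\PSH(X,A\omega)$ with $\sup_X\varphi=\sup_X\psi=0$, and let $b\ge2$. Then
$$\sup_X(\varphi+b\psi)\ge-CA\log b.$$
\end{lemma}

\begin{proof}
Fix finitely many coordinate balls of radius $3$ such that the concentric unit balls cover $X$. On each of them fix a smooth potential $\tau$ of $\omega$. Choose $x$ with $\psi(x)=0$, and a unit ball containing $x$. Let $m$ be the normalized Lebesgue measure on the ball of center $x$ and radius $1/b$ in this chart.

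The sub-mean inequality for $\psi+A\tau$ gives $\int\psi\,dm\ge-CA/b$. Since $m\le Cb^{2n}\omega^n$, Jensen's inequality and \eqref{eq-CLN} give
$$-\frac\alpha A\int\varphi\,dm\le\log\int e^{-\alpha\varphi/A}\,dm\le\log(Cb^{2n}).$$
Hence $\int(\varphi+b\psi)\,dm\ge-CA\log b$.
\end{proof}

\section{Stability for a fixed singularity type}\label{sec-fixed}

In this section we keep the hypotheses of Theorem \ref{th-key}, and assume in addition that $v-k\le u\le v+k$ for some constant $k$.

\subsection{The mass of a contact set}

Put $f:=bu-(b-1)v$ on $\{v>-\infty\}$, and $f:=-\infty$ elsewhere. This function is quasi-continuous and lies between $v-bk$ and $v+bk$. So $w:=P_\theta(f)$ is $\theta$-psh and lies between the same bounds. By (a),
$$\int_X\theta_w^n=\int_X\theta_u^n=\int_X\theta_v^n=\varrho.$$
Since $w\le f$ almost everywhere, the $\theta$-psh function $\varphi:=b^{-1}w+(1-b^{-1})v$ satisfies $\varphi\le u$ almost everywhere, and hence everywhere. That is,
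\begin{equation}\label{eq-below}
w+(b-1)v\le bu.
\end{equation}
Let $D:=\{\varphi=u\}$ be the set where equality holds. By (c), $\theta_w^n$ is carried by $D$.

\begin{lemma}\label{le-contact}
We have $\nu(D)\ge3\varrho/4$.
\end{lemma}

\begin{proof}
Put $\lambda:=\theta_u^n+\theta_w^n$, and write
$$\theta_w^n=p^n\lambda,\qquad \nu=q^n\lambda,\qquad \theta_u^n-\nu=r^n\lambda$$
with $p,q,r\ge0$. Since $\theta_v^n\ge\nu$, multilinearity and (d) give
$$b^n\theta_\varphi^n=\big(\theta_w+(b-1)\theta_v\big)^n\ge\big(p+(b-1)q\big)^n\lambda.$$
On $D$, fact (b) gives $\theta_\varphi^n\le\theta_u^n\le(q+r)^n\lambda$. Thus $p+(b-1)q\le b(q+r)$ on $D$, while $p=0$ outside $D$, both $\lambda$-almost everywhere. Therefore
$$p\le\one_Dq+br.$$
Minkowski's inequality in $L^n(\lambda)$ and \eqref{eq-hyp} now yield
$$\varrho^{1/n}\le\nu(D)^{1/n}+b\big(\varrho-\nu(X)\big)^{1/n}\le\nu(D)^{1/n}+\frac{\varrho^{1/n}}{4n}.$$
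So $\nu(D)\ge(1-\frac1{4n})^n\varrho\ge3\varrho/4$.
\end{proof}

\subsection{Proof of Theorem \ref{th-key} when $u-v$ is bounded}

Define $w'$ and $D'$ as above, with $u$ and $v$ exchanged. Put $c:=\sup_Xw$ and $c':=\sup_Xw'$.

By Lemma \ref{le-contact} and the bound $\nu(X)\le\varrho$, we have $\nu(D\cap D')\ge\varrho/2$. By the second condition in \eqref{eq-hyp}, there is then a point $x\in D\cap D'$ with $u(x)+v(x)\ge-K$. At $x$ all four functions are finite, and
$$w+(b-1)v=bu,\qquad w'+(b-1)u=bv.$$
Adding these equalities gives
\begin{equation}\label{eq-sum}
c+c'\ge w(x)+w'(x)=u(x)+v(x)\ge-K.
\end{equation}

On the other hand, \eqref{eq-below} and $u,v\le0$ give $(w-c)+bv\le-c$ on $X$. Hence $c\le CA\log b$ by Lemma \ref{le-sup}, and likewise $c'\le CA\log b$. Together with \eqref{eq-sum}, this shows that
$$\min\{c,c'\}\ge-K-CA\log b.$$

Outside the pluripolar set $\{v=-\infty\}$, \eqref{eq-below} gives $b(v-u)\le v-w\le-w$. Symmetrically, $b(u-v)\le-w'$. Therefore
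$$b|u-v|\le K+CA\log b+(c-w)+(c'-w').$$
Applying \eqref{eq-CLN} to $w-c$ and $w'-c'$, we get $b\|u-v\|_\capK\le C(K+A\log b)$. \qed

\section{Stability for varied singularity type and cohomology class}\label{sec-varied}

\subsection{Fixed cohomology class}

\begin{proof}[End of the proof of Theorem \ref{th-key}]
For $k\ge1$ put
$$u_k:=\max\{u,v-k\},\qquad v_k:=\max\{v,u-k\},\qquad \nu_k:=\one_{\{u>v-k\}\cap\{v>u-k\}}\,\nu.$$
Then $\sup_Xu_k=\sup_Xv_k=0$ and $\max\{u_k,v_k\}=\max\{u,v\}$, so $\varrho$ is unchanged. We also have $v_k-k\le u_k\le v_k+k$, and $|u_k-v_k|=\min\{|u-v|,k\}$ outside a pluripolar set.

Plurifine locality gives $\nu_k\le\theta_{u_k}^n$ and $\nu_k\le\theta_{v_k}^n$. Since $\nu$ does not charge pluripolar sets, $\nu_k(X)\to\nu(X)$. Since also $u_k+v_k\ge u+v$, the triple $(u_k,v_k,\nu_k)$ satisfies \eqref{eq-hyp} for large $k$. By Section \ref{sec-fixed},
$$\int_X\min\{|u-v|,k\}\,\omega_\xi^n\le C(K+A\log b)/b$$
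for every $\omega$-psh function $0\le\xi\le1$. Let $k\to\infty$ and take the supremum over $\xi$.
\end{proof}

\subsection{Varied cohomology class}

We return to the setting of Theorems \ref{th-main} and \ref{th-holder}. Both $u$ and $v$ are $A\omega$-psh, so \eqref{eq-CLN} gives
\begin{equation}\label{eq-trivial}
\|u-v\|_\capK\le CA.
\end{equation}
By (a), for $0\le j\le n$,
\begin{equation}\label{eq-mixedmass}
\int_X\omega^j\wedge\theta_u^{n-j}\le\int_X\omega^j\wedge(A\omega+\ddc u)^{n-j}\le A^{n-j}V.
\end{equation}
In particular $\delta\le A^nV$.

\begin{lemma}\label{le-mass}
Let $0<\kappa<1$ be such that $\tilde\theta:=\theta+\kappa\omega\ge\eta$. Then the class of $\tilde\theta$ is big, and
$$\delta\le\int_X\tilde\theta^n_{\max\{u,v\}}\le\delta+d_{(A+1)\omega}(u,v)+2^nVA^{n-1}\kappa.$$
\end{lemma}

\begin{proof}
The class is big because $\tilde\theta_u\ge\kappa\omega$. Put $M:=\max\{u,v\}$. By (a), $\int_X\tilde\theta_M^n\ge\int_X\tilde\theta_u^n\ge\delta$.

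Put $\Omega:=(A+1)\omega$. The form $\sigma:=\Omega-\tilde\theta$ is K\"ahler, and
$$\int_X\Omega_M^n-\int_X\Omega_u^n=\sum_{j=0}^n\binom nj\Big(\int_X\sigma^j\wedge\tilde\theta_M^{n-j}-\int_X\sigma^j\wedge\tilde\theta_u^{n-j}\Big).$$
By (a), every term of the sum is nonnegative and the left side is at most $d_\Omega(u,v)$. Keeping only $j=0$, we get $\int_X\tilde\theta_M^n\le\int_X\tilde\theta_u^n+d_\Omega(u,v)$. Finally, expanding $(\theta_u+\kappa\omega)^n$ and using \eqref{eq-mixedmass} gives $\int_X\tilde\theta_u^n\le\delta+2^nVA^{n-1}\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-holder}]
By \eqref{eq-trivial}, we may assume that $T$ exceeds any given constant depending only on $(X,\omega)$ and the $\mathcal C^0$-norm. Let $C_0>0$ be such that $\beta\le C_0\|\beta\|_{\mathcal C^0}\,\omega$ for all smooth real $(1,1)$-forms $\beta$. Put
$$\kappa:=C_0\,\delta A^{-n}T^{-n},\qquad \tilde\theta:=\theta+\kappa\omega,\qquad \varrho:=\int_X\tilde\theta^n_{\max\{u,v\}}.$$
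The hypothesis $\Delta\le\delta T^{-n}$ gives $\tilde\theta\ge\eta$. Moreover $\kappa\le C_0VT^{-n}<1$ for large $T$, and so $\tilde\theta\le2A\omega$.

Let $\nu:=\theta_u^n-(\theta_u^n-\eta_v^n)_+$ be the minimum of the measures $\theta_u^n$ and $\eta_v^n$. Then
$$\nu\le\tilde\theta_u^n,\qquad \nu\le\tilde\theta_v^n,\qquad \nu(X)\ge\delta-\|\theta_u^n-\eta_v^n\|.$$
By Lemma \ref{le-mass}, $\varrho\ge\delta$ and
$$\varrho-\nu(X)\le\Delta+2^nVA^{n-1}\kappa<C_1T^{-n}\varrho,\qquad C_1:=2+2^nVC_0.$$
Also $\nu(\{u+v<-K\})<\delta/2\le\varrho/2$. Hence \eqref{eq-hyp} holds with $b:=T/(4nC_1^{1/n})$, and $2\le b\le T$ for large $T$. Theorem \ref{th-key}, applied to $\tilde\theta$ with $2A$ in place of $A$, gives the result.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-main}]
If $\Delta=0$, fix a large $K$ and let $T\to\infty$ in Theorem \ref{th-holder}; this gives $u=v$. Otherwise put
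$$T:=(\delta/\Delta)^{1/n},\qquad H:=h^{\circ n}(T^n),\qquad g(s):=h(s)^2=-\tilde\chi(-s).$$
By \eqref{eq-CS}, it is enough to show that $\|u-v\|_\capK\le CAB\,H^{-\gamma}$. If $T\le1$, then $H\le1$ and \eqref{eq-trivial} suffices. So let $T>1$.

The function $g$ is concave and increasing, with $g(0)=0$ and $g(1)=1$. Hence $1\le h(s)\le s^{1/2}$ for $s\ge1$. Since $n\le2^{n-1}$, it follows that $h^{\circ(n-1)}(T^n)\le T$, and so
\begin{equation}\label{eq-H}
1\le H\le h(T)\le T^{1/2}.
\end{equation}
If $g(T)\le5B$, then $H^\gamma\le5B$ and \eqref{eq-trivial} suffices again.

Assume now that $g(T)>5B$. Then $T>5$, and $K:=5BT/g(T)$ is less than $T$. By concavity, $g(K)\ge(K/T)\,g(T)=5B$. Applying \eqref{eq-weight} to $\psi=u$ and $\psi=v$, we obtain
$$\theta_u^n(\{u+v<-2K\})\le\theta_u^n(\{u<-K\})+\theta_u^n(\{v<-K\})\le\frac{2B\delta}{g(K)}<\frac\delta2.$$
Theorem \ref{th-holder}, the inequality $\log T\le T^{1/2}$ and \eqref{eq-H} now give
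$$\|u-v\|_\capK\le C\Big(\frac B{h(T)^2}+\frac A{T^{1/2}}\Big)\le\frac{CAB}H\le CAB\,H^{-\gamma}.\qedhere$$
\end{proof}

\begin{remark}\label{re-sharp}\rm
The exponent $1/n$ cannot be increased. On $\mathbb P^n\supset\mathbb C^n$, let $\tau:=\frac12\log(1+|z|^2)$ and $\theta=\eta=\omega=\ddc\tau$, with $\ddc$ normalized so that $V=1$. For $0<s<1$ put
$$u:=\max\{\log|z|,0\}-\tau,\qquad v:=\max\{\log|z|,\ s\log|z|,\ -s\}-\tau.$$
These extend to $\omega$-psh functions with supremum $0$, bounded uniformly in $s$. If $\sigma_R$ is the uniform probability measure on $\{|z|=R\}$, then $\omega_u^n=\sigma_1$ and $\omega_v^n=(1-s^n)\sigma_1+s^n\sigma_{1/e}$. So $\Delta=2s^n$. Since $u-v=s$ on $\{|z|\le1/e\}$, we have $d_\capK(u,v)^2\ge C^{-1}\Delta^{1/n}$.
\end{remark}

\end{document}
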